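# Uniform Convergence to the Thomas-Fermi Density for Bosons or Spin 1/2 Fermions in a 1D Harmonic Trap with Delta Function Repulsion

Claude

*Autonomous unpublished manuscript*

*Abstract:* We prove that the ground state density of the trapped gas converges to the Thomas-Fermi profile uniformly in $x$, with no averaging, for every fixed $g/\sqrt N>0$ and every polarization. The Bethe ansatz enters only through the published equations of state. Density oscillations on the scale of the interparticle distance are shown to vanish as a power of $N$.

*Introduction*

Ma and Yang [1] studied the ground state of

$$H=\sum_{i=1}^N\Big(-\frac12\frac{\partial^2}{\partial x_i^2}+\frac{x_i^2}{2}\Big)+g\sum_{i<j}\delta(x_i-x_j),\qquad g=\gamma\sqrt N, \tag{1}$$

with $\gamma>0$ fixed. They argued heuristically that as $N\to\infty$ the density at each $x$ is given by the Thomas-Fermi method, with the equation of state of Lieb and Liniger [2] or of Yang [3].

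For Bosons this method was used earlier in [4]. Lieb, Seiringer and Yngvason [5, Theorem 2.4], starting from a 3D gas, proved convergence of the energy and *weak* convergence of the density. Weak convergence does not determine the density at a point, where Friedel and Wigner oscillations might survive. These have been studied by bosonization [6] and numerically [7]. The published pointwise limits known to us concern free Fermions, hence also $g=\infty$ [8], and mean-field theory [9]. Here we treat the strongly correlated gas (1) itself.

We allow $q$ species, each obeying Bose or Fermi statistics, with populations $\mathbf N=(N_\sigma)$ and $\mathbf N/N\to\nu$. Spinless Bosons have $q=1$, and spin 1/2 Fermions have $q=2$. Let $\Psi$ be any normalized ground state and $\rho_\sigma$ its densities. Let $e(r)$, $r\in[0,\infty)^q$, be the energy per unit length of the homogeneous gas with coupling $\gamma$. Write $|r|=\sum|r_\sigma|$. Throughout, $N$ is large and $c,C$ are positive constants independent of $N$ and of position.

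**Theorem 1.** *Suppose $e$ is strictly convex. Let $r^*$ minimize*

$$\mathcal E[r]=\int\Big(e(r(y))+\frac{y^2}{2}|r(y)|\Big)dy,\qquad \int r\,dy=\nu .$$

*Then for every species*

$$\sup_{x\in\mathbb R}\Big|\frac{\rho_\sigma(x)}{\sqrt N}-r^*_\sigma\Big(\frac{x}{\sqrt N}\Big)\Big|\longrightarrow0 . \tag{2}$$

*For spinless Bosons the left side is at most $C(\log N)^{-c}$.*

We verify strict convexity for spinless Bosons and for spin 1/2 Fermions, at every $\gamma$, from the Fredholm equations of [2,3]. As in [1], these equations are quoted and not rederived. The next result uses neither them nor convexity.

**Theorem 2.** *The density $\rho_\sigma$ is holomorphic in the strip $|\mathrm{Im}\,x|<1$, and*

$$|\rho_\sigma(x)|\le C\sqrt N\exp\frac{CN(\mathrm{Im}\,x)^2}{\log N}. \tag{3}$$

*In particular $|\rho'_\sigma|\le CN/\sqrt{\log N}$ on the real line. If $G$ is any Gaussian probability density of variance at least $(\log N)/N$, and $|\kappa|\le\sqrt N/\log N$, then*

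$$\Big|\int\frac{\rho_\sigma(x)}{\sqrt N}\,G(x)\,e^{i\kappa\sqrt N x}dx\Big|\le CN^{-c\kappa^2}. \tag{4}$$

Pitaevskii and Stringari [10] argued from an uncertainty inequality that a homogeneous 1D ground state has no crystalline order. Our proof of Theorem 2 instead adapts the complex shift of McBryan and Spencer [11] to the analytic distortions of [12]. It shows that the density is nearly constant over any $o(\sqrt{\log N})$ interparticle distances. We then identify the average density in *every* such short window by letting it exchange particles with a typical one.

*Thomas-Fermi Energy Density*

Put $s=\sqrt N x$. Then $H=NK$, where

$$K=\sum_j\big(-\tfrac12\partial_j^2+W(s_j)\big)+\gamma\sum_{i<j}\delta(s_i-s_j),\qquad W(s)=\frac{s^2}{2N^2}.$$

Let $K[\Phi]$ be the quadratic form and $E$ the lowest eigenvalue. The densities become $n_\sigma(s)=\rho_\sigma(x)/\sqrt N$, and $n=\sum n_\sigma$. We use three elementary facts.

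(a) *Joining.* Dirichlet states in disjoint intervals can be multiplied and then symmetrized or antisymmetrized. Their energies add. Putting each particle in its own unit cell gives $E\le CN$, and hence

$$\sum_j\langle|s_j|\rangle\le CN^2. \tag{5}$$

(b) *Cutting.* Let $\chi_b$ be real Lipschitz functions with $\sum\chi_b^2=1$. For each assignment $\alpha$ of particles to indices $b$, put $\Psi_\alpha=\prod_j\chi_{\alpha(j)}(s_j)\Psi$. The IMS localization formula is

$$\sum_\alpha K[\Psi_\alpha]=K[\Psi]+\frac12\int\sum_b\chi_b'^2\,n\,ds. \tag{6}$$

Give $\alpha$ the probability $\|\Psi_\alpha\|^2$. Group $b$ then has a random population vector $M_b$, with $\mathbb EM_{b,\sigma}=\int\chi_b^2n_\sigma$. Dropping the repulsion between groups bounds the left side of (6) below by the expected sum of their Dirichlet ground state energies.

By *windows of period* $L\ge2$ we mean $\chi_b(s)=\chi(s-s_0-bL)$, $b\in\mathbb Z$. Here $\chi$ is even, equals 1 for $|s|\le(L-1)/2$, and falls to zero as a quarter cosine over the next unit length. Each window has length $L+1$, and $\int\chi^2=L$.

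(c) *Local exclusion* (compare [13]). On the unit square, $\frac12\int|\nabla f|^2+\gamma\int|f(s,s)|^2\ge c\int|f|^2$. Consider an interval of length $1/k$, $k\in\mathbb N$, containing $m$ particles. Form $\lfloor m/2\rfloor$ disjoint pairs and rescale this inequality. The kinetic plus interaction energy in the interval is at least $ck(m-1)$. By subdivision, a *unit* interval containing $m$ particles has such energy at least

$$ck(m-k)\quad\text{for every }k,\qquad\text{hence at least}\quad cm^2-C. \tag{7}$$

Let $F(m,L)$ be the Dirichlet ground state energy, without trap, of populations $m$ in length $L$. It is subadditive, nondecreasing in $m$, and at most $C|m|^3/L^2$. Compressing a state gives $F(m,L)\le(L'/L)^2F(m,L')$ for $L'\ge L$. Thus, if $A\ge1$ and $|m|\le AL$,

$$F(m,L)\le F(m,L')+CA^3(L'-L). \tag{8}$$

By (a) and (8), adding one particle costs at most $CA^3$ when $L\ge1$. Subadditivity now gives the limit $e(r)=\lim F(m,L)/L$ as $L\to\infty$, $m/L\to r$. It is convex and nondecreasing, it has Lipschitz constant $CA^3$ on $|r|\le A$, and

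$$c|r|^2-C\le e(r)\le C|r|^3. \tag{9}$$

By (6), periodic boundary conditions give the same limit.

**Lemma 1.** *For $A,L\ge1$ and $|m|\le AL$,*

$$0\le F(m,L)-Le(m/L)\le CA^5L^{2/3}. \tag{10}$$

*Proof.* The lower bound is subadditivity. For the upper bound we may assume $L\ge8$. Put $r=m/L$ and $\ell=L^{1/3}$.

Cut the ground state of $km$ particles in length $kL$ into windows of period $\ell$. By averaging over $s_0$, we can make the error in (6) at most $Ck|m|/\ell$. Choose uniformly one of the windows meeting the box. As $k\to\infty$, its population $M$ satisfies

$$\mathbb EM=\ell r+o(1),\qquad \mathbb EF(M,\ell+1)\le\ell e(r)+CA .$$

By (9) and the lower bound, $\mathbb E|M|^2\le CA^3\ell^2$.

Fix a large $k$ and take $p=\lceil L/\ell\rceil$ independent copies $M^{(i)}$. The deficit $\Delta=\sum_\sigma(m_\sigma-\sum_iM^{(i)}_\sigma)_+$ has

$$\mathbb E\Delta\le CA^{3/2}\ell\sqrt p\le CA^{3/2}L^{2/3}.$$

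Join the $p$ boxes, put the missing particles in $\Delta$ unit cells, and discard any surplus. The total length exceeds $L$ by at most $\ell+p+\Delta$. So (8) gives

$$F(m,L)\le\sum_iF(M^{(i)},\ell+1)+CA^3(\ell+p+\Delta).$$

Take expectations. ∎

*Equilibrium Profile*

Assume in this section that $e$ is strictly convex. The pressure $P(\mu)=\max_{r\ge0}(\mu\cdot r-e(r))$ is then $C^1$, and the unique maximizer is $\nabla P(\mu)$. Its $\sigma$ component vanishes when $\mu_\sigma\le0$.

Choose $\mu\ge0$ maximizing $\mu\cdot\nu-\int P(\mu-y^2/2)dy$, where $y^2/2$ is subtracted from each component. The maximum $\mathcal E^*$ is attained, by (9). The function

$$r^*(y)=\nabla P(\mu-y^2/2)$$

is continuous and compactly supported. Optimality gives $\int r_\sigma^*=\nu_\sigma$ if $\mu_\sigma>0$. If $\mu_\sigma=0$ it gives $\nu_\sigma\le\int r^*_\sigma=0$, so equality holds again. Define

$$D_y(r)=e(r)-(\mu-y^2/2)\cdot r+P(\mu-y^2/2)\ge0 .$$

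This vanishes only at $r=r^*(y)$. Every profile with $\int r=\nu$ obeys

$$\mathcal E[r]=\mathcal E^*+\int D_y(r(y))\,dy, \tag{11}$$

so $r^*$ is the unique minimizer.

Let $A_0=\max|r^*|$, and put

$$\Gamma(r,r')=e(r)+e(r')-2e\big(\tfrac12(r+r')\big).$$

By convexity, $\Gamma$ increases as $r$ moves away from $r'$ along a ray. Compactness therefore gives, for each $0<t\le1$, a number $0<\omega(t)\le t$ such that

$$\Gamma(r,r')\ge\omega(t)\qquad\text{if }|r'|\le A_0,\ |r-r'|\ge t. \tag{12}$$

Since $D_y\ge0$ differs from $e$ by an affine function, we also have

$$D_y(r)\ge\Gamma(r,r^*(y)). \tag{13}$$

*Local Energy Bound*

For a weight $w\ge0$ define $\|w\|_*=\sum_{k\in\mathbb Z}\sup_{[k,k+1]}w$ and

$$T_w[\Phi]=\sum_j\int w(s_j)\big(\tfrac12|\partial_j\Phi|^2+|\Phi|^2\big)+\gamma\sum_{i<j}\int w(s_i)\delta(s_i-s_j)|\Phi|^2 .$$

**Lemma 2.** *If $0\le w\le\frac12$, then, as quadratic forms,*

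$$T_w\le K-E+C\|w\|_* . \tag{14}$$

*In the state $\Psi$, the number $m_I$ of particles in any unit interval $I$ and the density satisfy*

$$\langle m_I^2\rangle\le C,\qquad n\le C,\qquad n(s)\le CNe^{-|s|}\ \text{ for }|s|\ge C_1N, \tag{15}$$

*where $C_1$ is a sufficiently large constant.*

*Proof.* Let $K'=K-T_w$, with ground state energy $E'(\mathbf N)$. Its kinetic and interaction coefficients are at least half those of $K$, and its potential is $W-w$. We first claim

$$E'(\mathbf N)\le E'(\mathbf N-1_\sigma)+C, \tag{16}$$

where one particle of species $\sigma$ has been removed on the right.

Take a ground state with $N-1$ particles. Among $2N$ disjoint intervals of length 3 in $[0,6N]$, one has mean occupation at most $\frac12$. Let $\eta$ equal 1 outside it, vanish on its middle third, and be linear in between. Multiply the state by $\prod_j\eta(s_j)$. The squared norm remains at least $\frac12$. By the eigenvalue equation, the form of $K'-E'$ on the product is at most $\frac14$. Adding the last particle in the empty middle third proves (16).

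Now let $\Phi$ be a normalized ground state of $K'$ with populations $\mathbf N$ and density $n_\Phi$. We use the one-particle removal argument of [14]. Put $\phi(s)=e^{-|s-s_0|}$ and $\phi_j=\phi(s_j)$. Test the eigenvalue equation with $\sum_{j\in\sigma}\phi_j^2\Phi$. All terms are equal by symmetry, and $|\phi'|=\phi$, so

$$K'[\phi_j\Phi]\le\big(E'(\mathbf N)+\tfrac12\big)\|\phi_j\Phi\|^2 .$$

The terms of $K'$ not involving particle $j$ contribute at least $E'(\mathbf N-1_\sigma)\|\phi_j\Phi\|^2$. Using (16) and summing over $j$ gives

$$T_{\phi^2}[\Phi]+\int\phi^2Wn_\Phi\le C\int\phi^2n_\Phi . \tag{17}$$

On the other hand, summing (7) over unit intervals gives $T_{\phi^2}[\Phi]\ge ck\int\phi^2n_\Phi-Ck^2$. A large fixed $k$ yields $T_{\phi^2}[\Phi]\le C$, uniformly in $s_0$ and $w$. Hence $T_w[\Phi]\le C\|w\|_*$, and

$$E'(\mathbf N)=K[\Phi]-T_w[\Phi]\ge E-C\|w\|_* .$$

This is (14).

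Take $w=0$ and $\Phi=\Psi$. The first bound in (15) follows from (7). The 1D Sobolev inequality gives $n(s_0)\le CT_{\phi^2}[\Psi]$, which proves the second. For the third, choose $C_1$ so that $W$ exceeds twice the constant in (17) on $|s|\ge C_1N/2$. For $|s_0|\ge C_1N$, (17) then gives

$$\int\phi^2n\le2\int_{|s|\le C_1N/2}\phi^2n\le2Ne^{-|s_0|}.$$

Apply (17) once more. ∎

*Imaginary Displacement*

We now prove Theorem 2. Fix $s_0$. Let $u$ be a $C^2$ function supported in $[s_0-N,s_0+N]$, with $\sup|u'|<\frac12$. Put $J=1+u'$ and $\beta=u''/2J$. For real $u$ the map

$$(U_u\Phi)(s_1,\dots,s_N)=\prod_jJ(s_j)^{1/2}\;\Phi\big(s_1+u(s_1),\dots,s_N+u(s_N)\big)$$

is unitary and respects the statistics. A change of variables gives the form of $K_u=U_uKU_u^{-1}$:

$$\begin{aligned}K_u[\Phi]={}&\sum_j\int\frac{|\partial_j\Phi|^2-\beta(s_j)\,\partial_j|\Phi|^2+\beta(s_j)^2|\Phi|^2}{2J(s_j)^2}\\&+\sum_j\int W\big(s_j+u(s_j)\big)|\Phi|^2+\gamma\sum_{i<j}\int\frac{\delta(s_i-s_j)}{J(s_i)}|\Phi|^2 .\end{aligned}\tag{18}$$

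Use (18) to define $K_u$ for complex $u$ also. We have $\mathrm{Re}\,J^{-2}\ge2/9$. The terms containing $\beta$ or $\delta$, and the change in $W$, are infinitesimally form bounded by the free oscillator. So $K_u$ is a holomorphic family of closed sectorial forms on the form domain $\mathcal Q$ of $K$ [15, Ch. VII].

Its spectrum does not depend on $u$. Indeed, the embedding $\mathcal Q\to L^2$ lies in a Schatten class. A regularized Fredholm determinant of the resolvent is therefore holomorphic in $u$. It is constant for real $u$, hence for all $u$. It follows that the Riesz projection $\Pi_u:L^2\to\mathcal Q$ at $E$ is holomorphic.

Since $\Pi_0$ has finite rank, there is a polynomial times a Gaussian, $X$, of the correct symmetry with $\Pi_0X=\Psi$. Then

$$\Phi_u=\Pi_uU_uX$$

is holomorphic with values in $\mathcal Q$, and equals $U_u\Psi$ for real $u$. The following identities hold for real $u$ and persist by analytic continuation:

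$$K_u\Phi_u=E\Phi_u,\qquad \dot\Phi_u=\sum_j\big(v(s_j)\partial_j+\tfrac12v'(s_j)\big)\Phi_u,\quad v=\frac{\dot u}{J}. \tag{19}$$

The dot denotes the derivative along any $C^1$ path of functions $u$.

We choose a path on which the displacement is logarithmic. Let $0\le\zeta\le1$ be smooth, equal to 1 on $(-\infty,\frac12]$ and to 0 on $[1,\infty)$. For real $|\theta|\le\sqrt N/\log N$ and $0\le\tau\le N$, take $u=ih_\tau$, where

$$h_\tau(s)=\theta\log N\cdot\zeta\Big(\frac{\log d}{\log N}\Big),\qquad d=\sqrt{(s-s_0)^2+\tau^2}.$$

Then $h_N=0$, while $h_0=\theta\log N$ on $|s-s_0|\le\sqrt N$. The derivatives $\dot h,h',h''$ vanish for $d\le\sqrt N$ and are $O(|\theta|/d)$ elsewhere. Also $|h|\le C|\theta|\min\{\log N,\log_+(N/d)\}$. Thus

$$\dot h^2+h'^2+h''^2+\frac{h^2}{N^2}\le\frac{C\theta^2}{d^2+N}. \tag{20}$$

Write $\Phi=\Phi_{ih_\tau}$. All terms of (18) of first order in $h$ are purely imaginary. So (19) and (20) give

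$$E\|\Phi\|^2=\mathrm{Re}\,K_{ih_\tau}[\Phi]\ge K[\Phi]-T_{w_\tau}[\Phi],\qquad w_\tau=\frac{C\theta^2}{d^2+N}.$$

For large $N$ we have $w_\tau\le\frac14$. Lemma 2, applied to $2w_\tau$, gives $T_{w_\tau}\le\frac12(K-E)+C\|w_\tau\|_*$. Consequently

$$(K-E)[\Phi]\le T_{w_\tau}[\Phi]\le\frac{C\theta^2}{\sqrt{\tau^2+N}}\,\|\Phi\|^2. \tag{21}$$

Next we follow the norm along the path. The real part of $v$ generates a unitary flow in (19). With $v_2=\mathrm{Im}\,v=\dot h/(1+h'^2)$, we therefore have

$$\frac{d}{d\tau}\|\Phi\|^2=-2\mathcal J,\qquad \mathcal J=\sum_j\int v_2(s_j)\,\mathrm{Im}(\bar\Phi\,\partial_j\Phi).$$

Let $\Lambda'=v_2$, and apply $K\ge E$ to the two states $e^{\pm i\sum\Lambda(s_j)}\Phi$. This gives

$$|\mathcal J|\le(K-E)[\Phi]+\tfrac12\sum_j\int v_2(s_j)^2|\Phi|^2\le\frac{C\theta^2}{\sqrt{\tau^2+N}}\,\|\Phi\|^2 ,$$

by (20) and (21). Integrate from $\tau=N$, where $\Phi=\Psi$, down to $\tau=0$. We obtain

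$$\|\Phi_{ih_0}\|^2\le e^{C\theta^2\log N}. \tag{22}$$

By the Sobolev inequality, (14) and (21), the density of $\Phi_{ih_0}$ at $s_0$ is at most $C(1+\theta^2)\|\Phi_{ih_0}\|^2\le Ce^{C\theta^2\log N}$.

Finally let $u_0(s)=\zeta(\log|s-s_0|/\log N)$. Near $s_0$, the displacement $zu_0$ is a rigid translation by $z$. So for real $|z|<\sqrt N$,

$$n_\sigma(s_0+z)=\Big\langle\Phi_{\bar zu_0},\sum_{j\in\sigma}\delta(s_j-s_0)\,\Phi_{zu_0}\Big\rangle .$$

The right side is holomorphic on the disc $|z|<\sqrt N$. As $s_0$ varies, these extensions agree on overlaps and define $n_\sigma$ on a strip. At $z=i\theta\log N$, the Cauchy-Schwarz inequality gives

$$|n_\sigma(s_0+i\theta\log N)|\le Ce^{C\theta^2\log N},$$

which is (3). Cauchy's estimate on a circle of radius $\sqrt{\log N}$ gives

$$|n_\sigma'(s)|\le C/\sqrt{\log N}\qquad(s\in\mathbb R). \tag{23}$$

For (4), shift the contour in $s$ by $i\theta\log N$. The modulus of the Gaussian grows by at most $N^{\theta^2/2}$, so the integral is bounded by $CN^{-\kappa\theta+C\theta^2}$. Take $\theta$ to be a small fixed multiple of $\kappa$. This proves Theorem 2. ∎

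*Balance Between Two Windows*

Assume again that $e$ is strictly convex, and put $\varepsilon_N=N^{-1/6}+|\mathbf N/N-\nu|$. We first show that most windows have the Thomas-Fermi population.

Cover the support of $r^*(s/N)$ by $O(\sqrt N)$ boxes of length $\sqrt N$. In each box place the populations $\int r^*(s/N)ds$, rounded up. By Lemma 1 and Jensen's inequality, its energy exceeds its share of $N\mathcal E^*$ by at most $CN^{1/3}$. Discard surplus particles and put missing ones in unit cells outside the cloud. This gives

$$E\le N\mathcal E^*+CN\varepsilon_N. \tag{24}$$

Fix any $|s_0|\le C_1N$, and cut $\Psi$ into windows of period $L=(\log N)^{1/4}$. Put

$$y_b=(s_0+bL)/N,\qquad r_b=M_b/(L+1).$$

By (15), $\mathbb E|r_b|^2\le C$ and the error in (6) is at most $CN/L$. By (5), replacing $W$ by $y_b^2/2$ in window $b$ costs at most $CL$ in total. The lower bound in (10) now gives

$$E+\frac{CN}{L}\ge\mu\cdot\mathbf N+(L+1)\sum_b\Big(\mathbb ED_{y_b}(r_b)-P(\mu-y_b^2/2)\Big).$$

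The pressure term is $N\int P(\mu-y^2/2)dy+O(N/L)$, since the integrand is Lipschitz and compactly supported. Comparison with (24) shows that $E/N\to\mathcal E^*$, and that

$$\frac LN\sum_b\mathbb ED_{y_b}(r_b)\le C(\varepsilon_N+1/L).$$

So for $3L/N\le\delta\le1$ there is an index $2\le b\le\delta N/L$ with

$$\mathbb ED_{y_b}(r_b)\le C(\varepsilon_N+1/L)/\delta. \tag{25}$$

We now compare the prescribed window 0 with this good window $b$. Cut $\Psi$ into only five groups: the two windows, and the parts to their left, between them and to their right. The last three use the square roots of the corresponding sums of the $\chi_k^2$. The joint law of $M_0,M_b$ is unchanged. There are only four overlaps, so by (15) the error in (6) is at most $C$.

Shift the five groups, in order, by $0,1,2,3,4$ to the right. Their intervals become disjoint. By (5), the work done against the trap is at most $C$. Let $F_i$ be the Dirichlet ground state energy, trap included, in the $i$th shifted interval, and $M^{(i)}$ the population of that group. We have shown the first of the inequalities

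$$\mathbb E\sum_iF_i(M^{(i)})\le E+C,\qquad \sum_iF_i(m^{(i)})\ge E\quad\text{whenever }\sum_im^{(i)}=\mathbf N .$$

The second follows by joining. Hence *no rule for redistributing particles among the groups can lower the mean energy by more than $C$.*

Use the following rule, with $A\ge1$. On the event $\Omega=\{|r_0|\le A,\ |r_b|\le A\}$, share each species as evenly as possible between the two windows. Otherwise do nothing. The potential varies by at most $C\delta$ over the two windows. By Lemma 1, the energy gained on $\Omega$ is at least

$$(L+1)\big(\Gamma(r_0,r_b)-CA^5L^{-1/3}-CA\delta\big).$$

Therefore

$$\mathbb E\big[\Gamma(r_0,r_b)\,1_\Omega\big]\le CA^5(L^{-1/3}+\delta). \tag{26}$$

*Density at Each x*

We complete the proof of Theorem 1. Let $0<t\le1/(A_0+2)$. With $c$ sufficiently small, choose

$$A=1/t,\qquad t'=ct^3\omega(t),\qquad\delta=c\min\{\omega(t'),\,t^7\omega(t)\}.$$

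Since $D_{y_0}(r^*(y_b))\le C\delta<\omega(t')$, (12) and (13) give $|r^*(y_b)-r^*(y_0)|<t'$.

Suppose $|r_0-r^*(y_0)|\ge t$. Then one of three things happens.

1. $|r_0|>A$. This has probability at most $Ct^2$.
2. $|r_b-r^*(y_b)|\ge t'$. Then $D_{y_b}(r_b)\ge\omega(t')$, and (25) applies.
3. $\Omega$ holds and $|r_b-r^*(y_0)|<2t'$. Then (12) and the Lipschitz bound on $e$ give $\Gamma(r_0,r_b)\ge\omega(t)-CA^3t'\ge\omega(t)/2$, and (26) applies.

By Markov's inequality,

$$\mathrm{Prob}\big(|r_0-r^*(y_0)|\ge t\big)\le C\Big(t^2+\frac{\varepsilon_N+1/L}{\delta\,\omega(t')}+\frac{L^{-1/3}}{t^5\omega(t)}\Big). \tag{27}$$

For fixed $t$ and large $N$ the right side is at most $Ct^2$. Since $\mathbb E|r_0|^2\le C$, it follows that $\mathbb E|r_0-r^*(y_0)|\le Ct$.

The gradient bound (23) converts this window average into a point value:

$$\mathbb Er_{0,\sigma}=\frac1{L+1}\int\chi_0^2n_\sigma=n_\sigma(s_0)+O\Big(\frac1L+\frac{L}{\sqrt{\log N}}\Big).$$

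Hence

$$|n_\sigma(s_0)-r^*_\sigma(s_0/N)|\le C(t+1/L),$$

uniformly for $|s_0|\le C_1N$. We may take $C_1$ so large that $r^*$ vanishes outside $[-C_1,C_1]$, and then (15) covers all other $s_0$. As $t$ is arbitrary, (2) follows.

For spinless Bosons we show below that one can take $\omega(t)=ct^3$. Then $\delta$ and $\omega(t')$ are both of order $t^{18}$. The choice $t=L^{-1/38}$ keeps (27) below $Ct^2$, which gives the stated rate. We have not tried to optimize it. ∎

*Strict Convexity for Bosons and Spin 1/2 Fermions*

We use the standard dressed energy formalism [16]. Define

$$a_j(k)=\frac1\pi\frac{j\gamma/2}{k^2+(j\gamma/2)^2}\quad(j=1,2),\qquad a_0(k)=\frac1{2\gamma\cosh(\pi k/\gamma)},\qquad R=a_0*a_1 .$$

Fourier transformation gives $a_2=a_1*a_1$, $a_0+a_2*a_0=a_1$, and $\int a_0=\int R=\frac12$. All four kernels are positive, even and decreasing in $|k|$. Convolution with them preserves nonnegative functions. It also preserves odd functions that are nonnegative on $(0,\infty)$. Let $1_Q$ be the indicator of $[-Q,Q]$.

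*Bosons and unpolarized Fermions.* The results of [2,3] are

$$f=\frac1{2\pi}+a*(1_Qf),\qquad r=\int 1_Qf,\qquad e=\frac12\int k^21_Qf .$$

Here $r$ is the total density, with $a=a_2$ for Bosons and $a=R$ for unpolarized Fermions.

Put $Z=2\pi f$, and let $\epsilon=k^2/2-\lambda+a*(1_Q\epsilon)$. Differentiating at fixed $\lambda$, and using the symmetry of the kernel, gives

$$\partial_Qr=Z(Q)^2/\pi,\qquad\partial_Q(e-\lambda r)=2f(Q)\epsilon(Q). \tag{28}$$

Thus $\lambda=e'(r)$ exactly when $\epsilon(Q)=0$. In that case $\epsilon'=k+a*(1_Q\epsilon')$, and the Neumann series gives $\epsilon'(Q)\ge Q$. Also $\partial_Q\epsilon=0$ at fixed $k$ and $\lambda$, so differentiating $\epsilon(Q)=0$ gives $Z(Q)\,d\lambda/dQ=\epsilon'(Q)$. Hence

$$e''(r)=\frac{\pi\epsilon'(Q)}{Z(Q)^3}\ge\frac{\pi Q}{Z(Q)^3}>0 .$$

We have $Q\le\pi r$ and $1\le Z\le(1-\int1_Qa)^{-1}$. So on bounded ranges of $r$, $Z$ is bounded, $Q\ge cr$, and $e''(r)\ge cr$. For Bosons this gives $\omega(t)=ct^3$.

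*Polarized Fermions.* Consider the system

$$f_1=p_1+a_1*(1_Bf_2),\qquad f_2=p_2+a_1*(1_Qf_1)-a_2*(1_Bf_2). \tag{29}$$

Yang's result [3] is that, with source $p=(1/2\pi,0)$ and $0<Q,B<\infty$, the formulas

$$r_\uparrow+r_\downarrow=\int1_Qf_1,\qquad r_\downarrow=\int1_Bf_2,\qquad e=\frac12\int k^21_Qf_1$$

give $e$ throughout the sector $r_\uparrow>r_\downarrow>0$.

When $p_2=0$, the second equation in (29) is equivalent to

$$f_2=a_0*(1_Qf_1)+R*\big((1-1_B)f_2\big). \tag{30}$$

Iterating (30) expresses $f_2$ through $1_Qf_1$ by an operator of $L^2$ norm at most 1. Convolution with $a_1$ between bounded intervals has norm less than 1. So the solution of (29) is a convergent series of operators preserving both kinds of positivity above. In particular $f_1,f_2>0$ for Yang's source.

Let $\lambda$ be a subgradient of $e$ at a point of the sector. Let $\epsilon$ solve (29) with source

$$p=(k^2/2-\lambda_\uparrow,\ \lambda_\uparrow-\lambda_\downarrow).$$

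As in (28), the derivatives of $e-\lambda\cdot r$ in $Q$ and $B$ are $2f_1(Q)\epsilon_1(Q)$ and $2f_2(B)\epsilon_2(B)$. They vanish at a minimum, so $\epsilon_1(Q)=\epsilon_2(B)=0$. Then $\epsilon'$ solves (29) with source $(k,0)$, and both its components are strictly positive for $k>0$.

Consequently the negative part $\psi=\min(\epsilon,0)$ equals $(1_Q\epsilon_1,1_B\epsilon_2)$, and it determines $Q$ and $B$. Equation (29) becomes

$$p-\mathcal M\psi=\max(\epsilon,0),\qquad \mathcal M=\begin{pmatrix}1&-a_1*\\-a_1*&1+a_2*\end{pmatrix}.$$

If a second point of the sector has the same subgradient, with functions $\tilde\epsilon,\tilde\psi$, then

$$\langle\psi-\tilde\psi,\mathcal M(\psi-\tilde\psi)\rangle=\langle\psi,\max(\tilde\epsilon,0)\rangle+\langle\tilde\psi,\max(\epsilon,0)\rangle\le0 .$$

But $\langle\varphi,\mathcal M\varphi\rangle=\|\varphi_1-a_1*\varphi_2\|^2+\|\varphi_2\|^2$ is positive definite. Hence $\psi=\tilde\psi$, and the two points coincide.

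So $e$ is not affine on any segment meeting this sector or its mirror image. The remaining segments lie on the diagonal, treated above, or on an axis, where $e=\pi^2r^3/6$. Thus $e$ is strictly convex, and Theorem 1 applies at every polarization.

*Polarization Dependence on x*

In [1] the local symmetry parameter, equivalently the ratio of the two spin densities, is held constant across the trap. The true limit does not have this property when $\nu_\uparrow>\nu_\downarrow>0$.

Exchanging the two spins in the definition of $P$ shows that $(\mu_\uparrow-\mu_\downarrow)(r_\uparrow^*-r_\downarrow^*)\ge0$. Equality of the chemical potentials would force $r^*_\uparrow=r^*_\downarrow$, by uniqueness. Hence $\mu_\uparrow>\mu_\downarrow$, and

$$r_\downarrow^*(y)=0,\qquad r^*_\uparrow(y)=\frac1\pi\sqrt{2\mu_\uparrow-y^2}\qquad\text{for }2\mu_\downarrow\le y^2<2\mu_\uparrow .$$

By (11), restricting to a constant ratio gives a strictly higher energy. These fully polarized wings were found within the local density approximation by Colomé-Tatché [17]. By (2), the exact ground state densities converge to this profile at every point.

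___________

[1] Z.-Q. Ma and C. N. Yang, *Spinless Bosons or Spin 1/2 Fermions in a 1D Harmonic Trap with Repulsive Delta Function Interparticle Interaction I - General Theory*, arXiv preprint (October 2009).

[2] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[3] C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967).

[4] V. Dunjko, V. Lorent and M. Olshanii, Phys. Rev. Lett. **86**, 5413 (2001).

[5] E. H. Lieb, R. Seiringer and J. Yngvason, Commun. Math. Phys. **244**, 347 (2004).

[6] S. N. Artemenko, Gao Xianlong and W. Wonneberger, arXiv:cond-mat/0306597.

[7] S. A. Söffing, M. Bortz and S. Eggert, Phys. Rev. A **84**, 021602(R) (2011).

[8] F. Gleisberg, W. Wonneberger, U. Schlöder and C. Zimmermann, arXiv:quant-ph/0009085.

[9] N. N. Nguyen, *Weyl laws for interacting particles*, arXiv:2305.06237.

[10] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).

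[11] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[12] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971); W. Hunziker, Ann. Inst. H. Poincaré Phys. Théor. **45**, 339 (1986).

[13] D. Lundholm, F. Portmann and J. P. Solovej, Commun. Math. Phys. **335**, 1019 (2015).

[14] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[15] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).

[16] M. Takahashi, *Thermodynamics of One-Dimensional Solvable Models* (Cambridge University Press, 1999).

[17] M. Colomé-Tatché, *Two-component repulsive Fermi gases with population imbalance in elongated harmonic traps*, arXiv:0801.2640.
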